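\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\HH}{\mathcal H}
\newcommand{\mm}{\mathfrak m}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[The inverse problem for Bergman kernels of finite rank]{The inverse problem for Bergman kernels and Bergman metrics of finite rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In every dimension $n\geq2$, we characterize the germs of K\"ahler metrics that are Bergman metrics of complex manifolds with finite-dimensional Bergman space. We also determine which polynomials, and which finite sums of squared moduli of entire or algebraic functions, are proportional to the Bergman kernel of a domain in $\C^n$, and we find the sharp threshold for the constant of proportionality. This answers the polynomial case of a question of Bhat-Ganguly-Nandi-Xiao. As a consequence, every projective manifold of dimension $n$ is the Zariski closure of the Bergman image of a domain in $\C^n$, and every flag manifold of dimension $n$ yields a K\"ahler-Einstein Bergman metric of positive Ricci curvature. The proofs rest on a theorem that turns weighted Bergman spaces into unweighted ones without raising the dimension.
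\end{abstract}

\maketitle

\section{Introduction}

The Bergman space $A^2(M)$ of a complex manifold $M$ determines a kernel and, under a nondegeneracy condition, a K\"ahler metric. We say that these have \emph{finite rank} if $0<\dim A^2(M)<\infty$. This never happens for a bounded domain or a planar domain, but Wiegerinck \cite{W} found unbounded examples in $\C^2$.

Finite rank became a geometric issue when Huang-Li \cite{HL} showed that it is forced by constant positive holomorphic sectional curvature. They constructed a domain in $\C^2$ of curvature $2$, and Hayashida-Kamimoto \cite{HK} did so in all higher dimensions. Bhat-Ganguly-Nandi-Xiao \cite{BGNX} then realized $c(1+|z|^2)^m$ as the kernel of a Reinhardt domain for every $m$ and all large $c$. Heier-Mudaliar-Zuo \cite{HMZ} obtained examples of curvature $2$ without any symmetry from their Sandwich Principle. In other directions, Huang-Li \cite{HL2} constructed Stein manifolds of constant positive curvature, and Yuan \cite{Y} constructed pseudoconvex domains of finite rank with degenerate Bergman form.

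Each of these works treats a particular family. Behind them lies the inverse problem, formulated in \cite[Section 1]{BGNX}: which real-analytic functions, and in particular which polynomials, are Bergman kernels? One can ask the same about K\"ahler metrics. We show that in finite rank the only obstructions are those that come from the monotonicity of the integral.

Let $p:X\to\C^n$ be a Riemann domain, let $f_0,\ldots,f_N\in\OO(X)$ be linearly independent, and put
\[
V=\operatorname{Span}\{f_0,\ldots,f_N\},\qquad K=\sum_{j=0}^N|f_j|^2 .
\]
Let $\HH$ be the real vector space of functions $Q=\sum q_{ij}f_i\overline{f_j}$ with $(q_{ij})$ Hermitian. By polarization, $Q$ determines its matrix, so we may set $\tau(Q)=\sum q_{jj}$. Consider the following positivity and saturation conditions.
\begin{itemize}
\item[(P)] If $Q\in\HH\setminus\{0\}$ and $Q\geq0$ on $X$, then $\tau(Q)>0$.
\item[(S)] If $F\in\OO(X)$ and $|F|\leq C\sqrt K$ for a constant $C$, then $F\in V$.
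\item[(S$_2$)] If $F\in\OO(X)$ and $|F|\leq C\sqrt K+u$ for a constant $C$ and some $u\in L^2(X)$, then $F\in V$.
\end{itemize}

If suitable quotients of an orthonormal basis are used as coordinates, every germ of a Bergman metric of finite rank takes the form
\begin{equation}\label{normal}
\omega=\sqrt{-1}\,\partial\overline\partial\log\sum_{j=0}^N|f_j|^2,\qquad f_0=1,\quad f_1=z_1,\ \ldots,\ f_n=z_n,
\end{equation}
with linearly independent holomorphic germs $f_j$ at $0\in\C^n$. Our first main theorem therefore describes all such metrics.

\begin{theorem}[Bergman metrics of finite rank]\label{metrics}
Let $n\geq2$, let $\omega$ be as in \eqref{normal}, and let $X$ be the domain of existence of $(f_0,\ldots,f_N)$. Then $\omega$ is holomorphically isometric to a germ of the Bergman metric of a complex manifold if and only if \textup{(P)} and \textup{(S)} hold on $X$.
\end{theorem}

For algebraic germs the conditions have a familiar meaning.

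\begin{corollary}\label{varieties}
Let $Y\subset\PP^N$ be an irreducible variety of dimension at least $2$ that lies in no hyperplane, and let $\nu:\widehat Y\to Y$ be its normalization. The germ of the Fubini-Study metric of $Y$ at a smooth point is a germ of a Bergman metric if and only if $h^0(\widehat Y,\nu^*\OO(1))=N+1$ and every nonzero traceless Hermitian form on $\C^{N+1}$ takes both signs on the cone over $Y$.
\end{corollary}

For domains in $\C^n$ there is a further constraint, because each point of $\C^n$ can be used only once. Let $p:X\to D$ be a finite unbranched covering of a domain $D\subset\C^n$. Call a subset of $X$ \emph{univalent} if $p$ is injective on it, and identify a univalent domain with its image in $\C^n$. With $Q_+=\max(Q,0)$, define
\[
I(Q)=\int_D\max_{p(x)=z}Q_+(x)\,dV(z),\qquad
\frac1{c_*}=\inf\{I(Q):Q\in\HH,\ \tau(Q)=1\}.
\]
The following is our second main theorem.

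\begin{theorem}[Bergman kernels of domains]\label{kernels}
Let $n\geq2$ and let $X\to D$ be as above. Some positive multiple of $K$ is the Bergman kernel of a univalent domain in $X$ if and only if \textup{(P)} and \textup{(S$_2$)} hold. In that case $c_*<\infty$, and the following hold for $c>0$.
\begin{enumerate}
\item If $c>c_*$, then $cK$ is the kernel of such a domain. When $X=D=\C^n$, the domain can be chosen with smooth boundary.
\item If $c<c_*$, then $cK$ is not the kernel of such a domain.
\item If $c=c_*$, then the infimum is attained. For any minimizer $Q_*$, a domain with kernel $cK$ must agree up to a null set with $\{z:\max_{p(x)=z}Q_*(x)>0\}$.
\end{enumerate}
\end{theorem}

A polynomial Bergman kernel has finite rank and its Bergman space consists of polynomials, so the case $X=\C^n$ covers all polynomials. Meromorphic and algebraic $f_j$ are covered as well; see Remark \ref{algebraic}. For the kernels of \cite{BGNX} we obtain the exact range of constants.

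\begin{corollary}\label{sharp}
Let $n\geq2$ and $m\geq1$. Then $c(1+|z|^2)^m$ is the Bergman kernel of a domain in $\C^n$ if and only if $c>c_{m,n}$, where $c_{m,n}>0$ is given by \eqref{cmn}. In particular, $c_{1,n}=n!/(\pi(n+1))^n$.
\end{corollary}

Allowing coverings in Theorem \ref{kernels} brings in projective manifolds that are far from rational.

\begin{corollary}\label{projective}
Let $Y$ be a projective manifold of dimension $n\geq2$, and let $L$ be a very ample line bundle such that $L\otimes K_Y^{-1}$ has a nonzero section. Give $H^0(Y,L)$ the $L^2$ inner product of any smooth Hermitian metric and volume form, and let $\omega$ be the induced Fubini-Study metric on $Y$. Then there is a domain in $\C^n$ whose Bergman map is an isometric biholomorphism onto an open subset of $(Y,\omega)$.

In particular, this applies to every invariant Hodge metric on a flag manifold of dimension $n$, including K\"ahler-Einstein metrics of positive Ricci curvature. Moreover, every Hodge metric on $Y$ is a $C^2$ limit of rescaled metrics $\omega$ of this kind.
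\end{corollary}

The geometric part of the proofs does not require finite rank. Its simplest case reads as follows; weights are defined in Definition \ref{weightdef}.

\begin{theorem}[Removal of weights]\label{weights}
Let $n\geq2$, let $\rho\leq1$ be a weight on a domain $D\subset\C^n$, and let $0<\eps<1$. Then there is a domain $\Omega\subset D$ such that every holomorphic function on $\Omega$ extends to $D$ and
\[
(1-\eps)\int_D|F|^2\rho\,dV\leq\int_\Omega|F|^2\,dV\leq(1+\eps)\int_D|F|^2\rho\,dV\qquad(F\in\OO(D)).
\]
\end{theorem}

When the Bergman space separates points, the only possible nonpositive constant value of the holomorphic sectional curvature is $-2/(n+1)$, by \cite{HL} and work of Ebenfelt-Treuer-Xiao; see \cite[Theorem 0]{BGNX}. Theorem \ref{weights} shows that this statement has no pinched version.

\begin{corollary}\label{pinching}
For $n\geq2$, $h\in[-2/(n+1),0]$, and $\eps>0$, there is a domain in $\C^n$, bounded if $h<0$, whose Bergman space separates points and whose Bergman metric has all its holomorphic sectional curvatures in $(h-\eps,h+\eps)$.
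\end{corollary}

We do not obtain pseudoconvex examples, so our results do not decide the conjecture of Huang-Li \cite{HL} on pseudoconvex domains of constant positive curvature. Theorem \ref{kernels} also does not cover functions $f_j$ with infinitely many branches.

The proofs have three steps. A duality argument converts saturation into a weight whose Bergman space is $V$. The weight is then replaced by a domain. Finally, finitely many balls are removed to correct the inner product exactly. The last step is related to the cone and fixed point argument of \cite{BGNX}, and the functional $I$ is the one from the classical Markov moment problem \cite{KN}. For the second step we need a univalent subdomain of a covering from which all holomorphic functions extend. Subdomains of Riemann domains with few sheets and this extension property were studied by Forn\ae ss-Zame \cite{FZ}.

Section \ref{sec:def} fixes terminology. Section \ref{sec:weights} proves Theorem \ref{weights} and its versions for Riemann domains. Section \ref{sec:inverse} proves Theorems \ref{metrics} and \ref{kernels}, and Section \ref{sec:app} derives the corollaries.

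\section{Definitions}\label{sec:def}

\begin{definition}
A \emph{Riemann domain} is a connected complex manifold $X$ with a local biholomorphism $p:X\to\C^n$. The \emph{domain of existence} of a tuple of holomorphic germs is the Riemann domain formed by all its analytic continuations. A \emph{ball} or \emph{polydisc} in $X$ is a set whose closure is mapped homeomorphically onto a closed Euclidean ball or polydisc.
\end{definition}

Integrals over a Riemann domain are taken with respect to the pullback of Lebesgue measure, which we omit from the notation. Its Bergman space consists of the square integrable holomorphic functions. On a general connected $n$-manifold one uses holomorphic $n$-forms instead. If $\{\varphi_j\}$ is an orthonormal basis, the Bergman kernel is $\sum|\varphi_j|^2$, the Bergman map is $[\varphi_0:\varphi_1:\cdots]$, and the Bergman form is $\sqrt{-1}\,\partial\overline\partial\log\sum|\varphi_j|^2$. Curvature is normalized so that the Fubini-Study metric has holomorphic sectional curvature $2$. A \emph{Hodge metric} is the curvature form of a positive line bundle, with the same normalization.

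We use three standard facts. First, for $n\geq2$, holomorphic functions extend across closed balls by Hartogs' theorem. Second, locally square integrable holomorphic functions extend across proper analytic subsets. Third, if a Bergman kernel equals $\sum_{j=0}^N|g_j|^2$ near a point, with linearly independent holomorphic $g_j$, then the $g_j$ are the germs of an orthonormal basis. The third fact follows by polarization, since a Hilbert function space is determined by its reproducing kernel. In particular, $cK$ is the Bergman kernel of $\Omega$ if and only if
\begin{equation}\label{moments}
A^2(\Omega)=V\qquad\text{and}\qquad\int_\Omega Q=\frac{\tau(Q)}c\quad(Q\in\HH).
\end{equation}

\begin{definition}\label{weightdef}
For measurable $\rho\geq0$ on $X$, put $\|F\|_\rho^2=\int_X|F|^2\rho$ and $A^2(X,\rho)=\{F\in\OO(X):\|F\|_\rho<\infty\}$. We call $\rho$ a \emph{weight} if it is locally integrable and there is a continuous $\kappa>0$ with
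\begin{equation}\label{kappa}
|F(x)|^2\leq\kappa(x)\|F\|_\rho^2\qquad(F\in\OO(X),\ x\in X).
\end{equation}
\end{definition}

Positive continuous functions are weights. So is any locally integrable $\rho\ge0$, not almost everywhere zero, for which $A^2(X,\rho)$ is finite-dimensional.

\begin{lemma}\label{balls}
Let $U\subset\C^n$ be bounded and open, let $\sigma_1,\ldots,\sigma_d\geq0$ be integrable on $U$, let $\mathcal F\subset C(\overline U)$ be relatively compact, and let $\eps>0$. There are finite families $\mathcal B_a$ of closed balls in $U$, empty when $\sigma_a=0$, such that
\[
\Bigl|\sum_{b\in\mathcal B_a}\int_b\varphi-\int_U\varphi\sigma_a\Bigr|<\eps\qquad(\varphi\in\mathcal F,\ 1\leq a\leq d).
\]
If $\sum\sigma_a\leq1$, all the balls can be taken pairwise disjoint.
\end{lemma}

\begin{proof}
Cut $U$ by a grid so fine that the members of $\mathcal F$ have uniformly small oscillation on each piece $U'$. In $U'$, choose balls for $\mathcal B_a$ whose volumes add up to nearly $\int_{U'}\sigma_a$. If $\sum\sigma_a\leq1$, Vitali's covering theorem allows us to do this with disjoint balls.
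\end{proof}

\section{Removal of weights, Proof of Theorem \ref{weights}}\label{sec:weights}

From now on $n\geq2$. Theorem \ref{weights} is contained in the following statement.

\begin{proposition}\label{main-geom}
Let $\rho$ be a weight on a Riemann domain $X$ and let $0<\eps<1$. Let $\Phi$ be a set of continuous functions, supported in a fixed compact subset of $X$, that is compact in the uniform norm. There are a Riemann domain $M$ and a local biholomorphism $\iota:M\to X$, commuting with the projections, such that
\begin{enumerate}
\item[(a)] $\OO(M)=\iota^*\OO(X)$;
\item[(b)] $(1-\eps)\|F\|^2_\rho\leq\int_M|F\circ\iota|^2\leq(1+\eps)\|F\|_\rho^2$ for all $F\in\OO(X)$, infinite values included;
\item[(c)] $\bigl|\int_M\varphi\circ\iota-\int_X\varphi\rho\bigr|\leq\eps$ for all $\varphi\in\Phi$.
\end{enumerate}
In addition, we may require any one of the following.
\begin{enumerate}
\item[(i)] If $\rho\leq1$, then $M$ is the complement in $X$ of a locally finite family of disjoint closed balls.
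\item[(ii)] The image $\iota(M)$ contains a prescribed point.
\item[(iii)] If $X\to D$ is a finite covering and $\sum_{p(x)=z}\rho(x)\leq1$ on $D$, then $M$ is a univalent domain in $X$.
\end{enumerate}
\end{proposition}

Case (iii) needs some preparation. Let $X\to D$ be a finite covering. Call a closed set \emph{thin} if it lies in a locally finite union of smooth images of compact $(2n-2)$-dimensional cubes. A thin set does not disconnect any connected open set.

If $\Gamma\subset X$ is closed and univalent, then its \emph{shadow} $p^{-1}(p(\Gamma))\setminus\Gamma$ is closed, because $p$ is proper and locally injective. Also, $\Gamma$ has a univalent neighborhood, because a continuous section of a covering over a closed set extends to a neighborhood. We shall repeatedly add to $\Gamma$ a polygonal path that lies in a univalent open set and misses the shadow. This preserves univalence and thinness.

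\begin{lemma}\label{skeleton}
There is a connected, thin, univalent set $\Gamma\subset X$ such that every function holomorphic near $\Gamma$ agrees near $\Gamma$ with a member of $\OO(X)$. It meets every member of some locally finite cover of $X$ by open polydiscs.
\end{lemma}

\begin{proof}
\emph{Step 1: two model sets.} Let $T\subset\C^2$ be the union of the torus $\{|z_1|=|z_2|=1\}$ and the two cones
\[
\{(t\zeta,2-t):0\leq t\leq1,\ |\zeta|=1\},\qquad\{(2-t,t\zeta):0\leq t\leq1,\ |\zeta|=1\}.
\]
Away from two circles and two points, $T$ is a totally real, real-analytic surface. Let $P''\subset\C^{n-2}$ be a closed polydisc, and let $f$ be holomorphic near $T\times P''$. For $k\geq0$ and $0<t\leq1$, the integral
\[
\oint_{|z_1|=t}f(z_1,z_2,z'')z_1^k\,dz_1
\]
is holomorphic near $\{2-t\}\times P''$. These functions are analytic continuations of one another, and they vanish for small $t$. Hence the integral for $t=1$ vanishes near $z_2=1$, and then near all of $\{|z_2|=1\}\times P''$. So the Laurent series of $f$ along the torus has no negative powers of $z_1$. By symmetry it has none of $z_2$. Thus $f$ extends from the torus to a neighborhood of the closed bidisc, holomorphically in $z''$.

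For the second model, write points of $\C^2$ as $(\zeta,s+i\zeta^2)$, and put
\begin{gather*}
S=\{|\zeta|=1,\ |s|=\tfrac12\}\cup\{|\zeta|\leq1,\ s=\tfrac i2\}\cup\{\zeta=i,\ |s|\leq\tfrac12\},\\
P_0=\{|\zeta|<1,\ |s|<\tfrac12\}.
\end{gather*}
The same Laurent argument, with the two discs in place of the cones, extends a function holomorphic near $S\times P''$ from the torus of $S$ to a neighborhood of $\overline{P_0}\times P''$. A point of $\R^2$ has $\zeta$ real and $\operatorname{Im}s=-\zeta^2$. Hence $S\cap\R^2=\varnothing$, whereas $0\in P_0$.

\emph{Step 2: removing a crossing.} Let $T'$ and $T''$ be translated and dilated copies of $T$ that meet transversally at a point $q$ where both are smooth. Choose holomorphic coordinates centered at $q$ in which $T''=\R^2$. After a real dilation of these coordinates, $\overline{P_0}$ lies in any prescribed neighborhood of $q$. Let $\Delta\subset T'\cap P_0$ be a small closed disc around $q$ with $\Delta\cap T''=\{q\}$. Let $\gamma$ be a piecewise smooth path in $\overline{P_0}\setminus\R^2$ from the torus of $S$ to $\partial\Delta$. Replace $T'$ by
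\[
\widetilde T'=(T'\setminus\operatorname{int}\Delta)\cup S\cup\gamma .
\]
This set is connected, and the intersection point $q$ has been removed without creating a new one.

Suppose $f$ is holomorphic near $\widetilde T'\times P''$. Its extension $F$ to $\overline{P_0}\times P''$ agrees with $f$ along $\gamma\times P''$, and hence along $\partial\Delta\times P''$. Using $F$ along $\Delta$ and $f$ along the rest of $T'$, we obtain a function holomorphic near $T'\times P''$. Step 1 applies to this function.

\emph{Step 3: assembly.} Cover $X$ by open polydiscs $P_i$, each with equal radii, such that the concentric polydiscs $3P_i$ exist and form a locally finite family. We choose them so that slightly smaller polydiscs still cover. Write $p(\overline{P_i})=P_i'\times P_i''\subset\C^2\times\C^{n-2}$. Let $T_i$ be the copy of $T$ whose torus is the distinguished boundary of $P_i'$. By Sard's theorem, after small translations made one at a time, any two $T_i$ meet only transversally at finitely many smooth points, and no three have a common point.

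Call $i\neq j$ neighbors if $p(3P_i)\cap p(3P_j)\neq\varnothing$. Each index has finitely many neighbors. For neighbors $i<j$, apply Step 2 to $T_i$ at every point of $T_i\cap T_j$. Each modification has to avoid only finitely many other sets $T_k$ and crossing points. We can therefore make the modifications so small that the resulting sets $\widetilde T_i$ and $\widetilde T_j$ are disjoint for all neighbors, and $\widetilde T_i\times P_i''\subset p(3P_i)$. Let $\Gamma_i$ be the lift of this product to $3P_i$. Then $\bigcup\Gamma_i$ is thin and univalent.

Choose $b_i\in\Gamma_i\cap\overline{P_i}$ over an unmodified point of the torus. Whenever $P_i\cap P_j\neq\varnothing$, add a path from $b_i$ through $P_i$ to a point of $P_i\cap P_j$, and then a path from there through $P_j$ to $b_j$. At each step avoid the current shadow. The paths form a locally finite family, so the resulting set $\Gamma$ is thin, univalent, and connected.

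Let $f$ be holomorphic near $\Gamma$. Steps 1 and 2 give functions $F_i$, holomorphic near $\overline{P_i}$, with $F_i=f$ near $b_i$. Continuation along the paths shows that $F_i=F_j$ near a point of $P_i\cap P_j$. This intersection is convex, so the $F_i$ define some $F\in\OO(X)$. Since $\Gamma$ is connected, $F=f$ near $\Gamma$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{main-geom}]
It suffices to obtain (b) and (c) with a constant multiple of $\eps$. Enlarge $\kappa$ in \eqref{kappa} so that $|\varphi|\leq\kappa$ for $\varphi\in\Phi$. We first give the estimates common to the three cases.

Call a domain $G\subset X$ a \emph{frame} if every holomorphic function on $G$ extends to $X$. If $M$ contains a copy of a frame, then (a) holds by the identity theorem. By the closed graph theorem, extension is a continuous map $A^2(G)\to\OO(X)$. Together with \eqref{kappa} and Montel's theorem, this shows that
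\[
\mathcal F=\Phi\cup\Bigl\{|F|^2:F\in\OO(X),\ \|F\|_\rho\leq1\text{ or }\int_G|F|^2\leq1\Bigr\}
\]
is relatively compact in the uniform norm on each compact subset of $X$.

In each case we choose a frame $G$ and a function $\rho'\geq0$ with
\begin{equation}\label{e1}
\int\kappa|\rho-\rho'|\leq\eps,\qquad\|F\|_\rho^2\leq(1+\eps)\|F\|_{\rho'}^2\quad(F\in\OO(X)).
\end{equation}
Only then do we apply Lemma \ref{balls}. It yields a function $\sigma\geq0$, equal almost everywhere to $\rho'$ outside a family of disjoint relatively compact sets $U_l$, with
\begin{equation}\label{e2}
\sum_l\Bigl|\int_{U_l}\varphi(\sigma-\rho')\Bigr|\leq\eps\qquad(\varphi\in\mathcal F).
\end{equation}
Finally, we construct $M\supset G$ so that the multiplicity $\mu(x)=\#\iota^{-1}(x)$ satisfies
\begin{equation}\label{e3}
\mu\geq\sigma\ \text{ almost everywhere},\qquad\int\kappa(\mu-\sigma)\leq2\eps .
\end{equation}
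These conditions give (c) with error $4\eps$. If $\|F\|_\rho=1$, they give $\int|F|^2\mu\leq1+4\eps$. Conversely, suppose $\int|F|^2\mu=1$. Then $|F|^2\in\mathcal F$ because $G\subset M$. Hence $\|F\|_{\rho'}^2\leq1+\eps$ by \eqref{e2}, and $\|F\|_\rho^2\leq(1+\eps)^2$ by \eqref{e1}. This gives (b).

\emph{Case (i).} By Vitali's theorem there is a locally finite family of disjoint closed balls $B_l$ whose complement $G$ satisfies $\int_G\kappa\leq\eps$. By Hartogs' theorem, $G$ is a frame. Put $\rho'=1$ on $G$ and $\rho'=\rho$ elsewhere. In the interior of each $B_l$, use Lemma \ref{balls} to approximate $1-\rho$ by finitely many disjoint closed balls. Let $M$ be the complement of all these new balls, and put $\sigma=\mu=1_M$.

\emph{Case (ii).} Choose $G$ as in case (i), containing the prescribed point, and put $\rho'=\rho$. Up to a null set, divide $X\setminus\partial B_1$ into a locally finite family of open subsets of balls. Lemma \ref{balls} gives closed balls $b_k$, possibly overlapping, such that $\sigma=\sum1_{b_k}$ satisfies \eqref{e2}. We attach each $b_k$ to $G$ as a separate sheet.

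Choose pairwise disjoint small closed balls $A_k$, centered at points $a_k\in\partial B_1$, with $A_k\cap b_k=\varnothing$. Join the center of $b_k$ to the center of $B_1$ by a polygonal path missing $A_k$, and continue along the radius to $a_k$. Let $T_k$ be the union of $\operatorname{int}b_k$ and a connected neighborhood of this path. Take the neighborhood so narrow that $\int_{T_k\setminus b_k}\kappa\leq2^{-k}\eps$ and $T_k\cap G\cap\partial A_k=\varnothing$. Glue $T_k$ to $G$ along $W_k=T_k\cap G\cap A_k$. The sets $W_k$ are nonempty and pairwise disjoint, and $W_k$ is open and closed in $T_k\cap G$. So the result $M$ is connected and Hausdorff, and it satisfies \eqref{e3}.

\emph{Case (iii).} Let $d$ be the degree of the covering. We may replace $\rho$ by $(1-\eps)\rho+\eta$, where $0<\eta\leq\eps/d$ is continuous and $\int\kappa\eta\leq\eps$. Thus we may assume that $\rho$ is locally bounded below by positive constants.

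Let $\Gamma$ be as in Lemma \ref{skeleton} and put $\Sigma=p^{-1}(p(\Gamma))$. Since $\Sigma$ is thin, for each $x\in X$ and almost every small $v\in\C^n$ the circle $\{x+e^{i\theta}v\}$ misses $\Sigma$. So do its nearby translates. The maximum principle and the mean value inequality now give a locally finite union $O=\bigcup B_i$ of open balls, with $\overline O\cap\Sigma=\varnothing$, and a continuous $\kappa_1\geq\kappa$ such that
\[
|F(x)|^2\leq\kappa_1(x)\int_O|F|^2\rho\qquad(F\in\OO(X),\ x\in X).
\]
Keeping $\kappa_1$ fixed, add further balls, with the same properties, so that $\int_{X\setminus O}\kappa_1\leq\eps$. Then $\rho'=\rho1_O$ satisfies \eqref{e1}.

By adding a locally finite family of paths in the polydiscs of Lemma \ref{skeleton}, enlarge $\Gamma$ to a connected, thin, univalent set $\Gamma'$ that meets every $B_i$. Choose a connected neighborhood $G$ of $\Gamma$ such that $\overline G\cup\Gamma'$ is univalent and $p(\overline G)\cap p(\overline O)=\varnothing$. Then $G$ is a frame and $\int_{\overline G}\kappa\leq\eps$.

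Remove $p(\Gamma')$ and all spheres $p(\partial B_i)$ from $p(O)$. Divide the remainder into open sets according to which balls $p(B_i)$ contain a given point. These sets form a locally finite family, each is evenly covered, and $1_O$ is constant on each of its sheets. On each of them, apply the disjoint version of Lemma \ref{balls} to the $d$ branches of $\rho'$, and lift each ball to its assigned sheet. We obtain a locally finite union $E\subset O$ of closed balls such that $\sigma=1_E$ satisfies \eqref{e2} and $\overline G\cup\Gamma'\cup E$ is univalent.

Inside $B_i$, the shadow of this set consists of a thin set and finitely many disjoint closed balls contained in $B_i$. Its complement in $B_i$ is therefore connected. We can thus join the balls of $E$ to $\Gamma'$ one at a time, each by a path within a single $B_i$. The result is closed, connected, and univalent. A sufficiently small connected neighborhood $M$ of it is univalent and satisfies \eqref{e3}.
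\end{proof}

\section{The inverse problem, Proof of Theorems \ref{metrics} and \ref{kernels}}\label{sec:inverse}

We first convert the saturation conditions into statements about square integrability.

\begin{proposition}\label{duality}
If \textup{(S)} holds, there is a measurable $\rho_*\geq0$ with $\int K\rho_*<\infty$ and $A^2(X,\rho_*)=V$. If \textup{(S$_2$)} holds, one can take $\rho_*\leq1$.
\end{proposition}

\begin{proof}
Fix $x_0\in X$. There is a linear projection $\Pi$ from the germs at $x_0$ onto $V$ that depends only on a finite jet. The Taylor coefficients of $F-\Pi F$ at $x_0$ form a countable family of functionals whose common kernel is $V$. Fix one of them, $\lambda$, and let $0<\delta<1$.

Exhaust $X$ by relatively compact domains $X_k$ containing $x_0$. Put $m_k=k$ under (S), and $m_k=1$ under (S$_2$). On $L^2(X_k)$ define the seminorm
\[
\|\varphi\|_k=\inf\bigl\{C+m_k\|u\|_{L^2(X_k)}:C\geq0,\ u\geq0,\ |\varphi|\leq C\sqrt K+u\bigr\}.
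\]
We claim that for some $k$,
\begin{equation}\label{small}
|\lambda(F)|\leq\delta\|F\|_k\qquad(F\in A^2(X_k)).
\end{equation}
Otherwise there are $F_k\in A^2(X_k)$ with $\lambda(F_k)=\delta$ and $\|F_k\|_k<1$. Then
\[
\|(|F_k|-\sqrt K)_+\|_{L^2(X_k)}\leq1/m_k,
\]
so a subsequence converges locally uniformly to some $F\in\OO(X)$. By Fatou's lemma, $(|F|-\sqrt K)_+$ vanishes in the first case and lies in $L^2(X)$ in the second. Hence $F\in V$, which contradicts $\lambda(F)=\delta$.

Since $\|\cdot\|_k\leq m_k\|\cdot\|_{L^2}$, the Hahn-Banach theorem and \eqref{small} give $g\in L^2(X_k)$ such that $\lambda(F)=\int Fg$ on $A^2(X_k)$ and $|\int\varphi g|\leq\delta\|\varphi\|_k$ for all $\varphi$. Testing with $\overline g$ and with $\sqrt K\,\overline g/|g|$ gives
\[
\int|g|^2\leq m_k^2\delta^2,\qquad\int|g|\sqrt K\leq\delta .
\]
Put $\rho_{\lambda,\delta}=\min(m_k^2,|g|/\sqrt K)$ on $X_k$, and extend it by zero. Then
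\[
\int K\rho_{\lambda,\delta}\leq\delta,\qquad
\int_{\{g\neq0\}}\frac{|g|^2}{\rho_{\lambda,\delta}}\leq\delta^2+\delta\leq2\delta .
\]
By the Cauchy-Schwarz inequality,
\begin{equation}\label{kill}
|\lambda(F)|^2\leq2\delta\int|F|^2\rho_{\lambda,\delta}\qquad(F\in\OO(X)).
\end{equation}

List the functionals as $\lambda_1,\lambda_2,\ldots$, each occurring infinitely often, and set $\rho_*=\sup_j\rho_{\lambda_j,2^{-j}}$. Then $\int K\rho_*\leq1$, so $V\subset A^2(X,\rho_*)$. If $\|F\|_{\rho_*}<\infty$, then \eqref{kill} shows that every $\lambda_j(F)$ vanishes, so $F\in V$. Under (S$_2$) we have $\rho_*\leq1$.
\end{proof}

For a function $\sigma\geq0$ with $\int K\sigma<\infty$, let $\mm(\sigma)\in\HH^*$ be the functional $Q\mapsto\int Q\sigma$. Recall that $y\in\HH^*$ is an interior point of a convex set $Z\subset\HH^*$ if $y(Q)<\sup_{w\in Z}w(Q)$ for all $Q\neq0$. The next lemma corrects the inner product. We suppress pullbacks from the notation.

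\begin{lemma}\label{drill}
Let $M\to X$ be a Riemann domain over $X$ with $A^2(M)=V$. Suppose that
\begin{equation}\label{room}
\frac{\tau(Q)}c<\int_MQ_+\qquad(Q\in\HH\setminus\{0\}).
\end{equation}
Then one can remove finitely many disjoint closed balls from $M$, missing any prescribed point, so that the remaining domain has Bergman kernel $cK$.
\end{lemma}

\begin{proof}
By Hartogs' theorem, removing such balls does not change the Bergman space as a vector space. By \eqref{moments}, we need their union $H$ to satisfy
\[
\mm(1_H)=y:=\mm(1_M)-\tau/c .
\]
All balls below are chosen in the complement of the prescribed point.

The convex set of all $\mm(\sigma)$, where $0\leq\sigma\leq1$ has compact support in $M$, has support function $Q\mapsto\int_MQ_+$. Applying \eqref{room} to $-Q$ shows that $y$ is an interior point of this set. Put $r=\dim\HH$, and choose $\sigma_0,\ldots,\sigma_r$ whose moments span a simplex with $y$ in its interior. If $U\subset M$ is a sufficiently small open ball, then for every measurable $E\subset U$ the point $y-\mm(1_E)$ lies in the simplex spanned by the $\mm(\sigma_k1_{M\setminus U})$.

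No nonzero $Q\in\HH$ vanishes on $U$. So there are $x_1,\ldots,x_r\in U$ whose evaluation functionals form a basis of $\HH^*$. Let $H(t)$ be the union of the closed balls with centers $x_i$ and small radii $t_i>0$. The partial derivatives of $t\mapsto\mm(1_{H(t)})$ are the integrals over the boundary spheres. After normalization these are close to the evaluations, so they form a basis. Thus the map is a local diffeomorphism at some small $t^0$.

By the choice of $U$, we have $y-\mm(1_{H(t^0)})=\mm(\sigma)$ for a compactly supported $\sigma$ with $0\leq\sigma\leq1$ that vanishes on $U$. Lemma \ref{balls} gives a finite union $H'$ of disjoint closed balls in $M\setminus\overline U$ with $\mm(1_{H'})$ as close to $\mm(\sigma)$ as we wish. Then $y-\mm(1_{H'})=\mm(1_{H(t)})$ for some $t$ near $t^0$. Take $H=H'\cup H(t)$.
\end{proof}

\begin{lemma}\label{realize}
Let $\rho$ be a weight with $A^2(X,\rho)=V$ and
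\begin{equation}\label{room2}
\frac{\tau(Q)}c<\int_XQ_+\rho\qquad(Q\in\HH\setminus\{0\}).
\end{equation}
Then $cK$ is the Bergman kernel of a Riemann domain over $X$. It can be taken to satisfy any applicable one of \textup{(i)}, \textup{(ii)}, \textup{(iii)} in Proposition \ref{main-geom}.
\end{lemma}

\begin{proof}
Fix a norm on $\HH$. On its unit sphere, \eqref{room2} holds with a uniform margin. Since $\int K\rho<\infty$, this remains true with $\chi Q_+$ in place of $Q_+$, for a suitable continuous compactly supported $0\leq\chi\leq1$. Apply Proposition \ref{main-geom} with $\Phi=\{\chi Q_+:\|Q\|=1\}$ and small $\eps$. Then (a) and (b) give $A^2(M)=V$, and (c) gives \eqref{room}. Now apply Lemma \ref{drill}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{metrics}]
Suppose that $\omega$ is a germ of the Bergman metric of a manifold $M$. Near the given point the Bergman kernel is $|h|^2K$, with $h$ holomorphic and nonvanishing. So there is an orthonormal basis $\varphi_0,\ldots,\varphi_N$ with $\varphi_j/\varphi_0=f_j$ near that point. Remove from $M$ the zeros of $\varphi_0$ and the critical set of $(\varphi_1/\varphi_0,\ldots,\varphi_n/\varphi_0)$. What remains is a Riemann domain $M'$ with the same Bergman space. Taking germs of the quotients $\varphi_j/\varphi_0$ defines a local biholomorphism $\iota:M'\to X$.

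If $|F|\leq C\sqrt K$, then $(F\circ\iota)\varphi_0$ is square integrable. It is therefore a combination of the $\varphi_j$, and $F\in V$. This proves (S). Condition (P) holds because $\tau(Q)=\int_{M'}(Q\circ\iota)|\varphi_0|^2$, and a nonzero $Q$ cannot vanish on an open set.

Conversely, assume (P) and (S). Let $\rho$ be the sum of $\rho_*$ from Proposition \ref{duality} and a positive continuous function, chosen so that $\int K\rho<\infty$. Since $K\geq1$, the function $\rho$ is integrable. It is thus a weight with $A^2(X,\rho)=V$. By (P), every $Q\neq0$ with $\tau(Q)\geq0$ is positive somewhere. Hence $\int Q_+\rho$ has a positive minimum on $\{\|Q\|=1,\ \tau(Q)\geq0\}$. After multiplying $\rho$ by a large constant, we have \eqref{room2} with $c=1$. Lemma \ref{realize} gives a Riemann domain with kernel $K$ that has a point over the initial germ. Its Bergman metric is everywhere defined because $1,z_1,\ldots,z_n\in V$.
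\end{proof}

\begin{proof}[Proof of Theorem \ref{kernels}]
Suppose a univalent domain $\Omega$ has kernel $cK$. A function as in (S$_2$) is square integrable on $\Omega$, so it lies in $V$. Condition (P) follows from \eqref{moments}. Univalence also gives
\begin{equation}\label{ineq}
\frac{\tau(Q)}c=\int_\Omega Q\leq I(Q),
\end{equation}
which proves (2).

Now assume (P) and (S$_2$). The functional $I$ is lower semicontinuous by Fatou's lemma. By (P) it is positive on $\{\|Q\|=1,\ \tau(Q)\geq0\}$. Hence $I(Q)\geq a\|Q\|$ on $\{\tau\geq0\}$ for some $a>0$. It follows that $c_*<\infty$, and that the infimum is attained when it is finite. If $c=c_*$, equality holds in \eqref{ineq} for $Q_*$. Since $Q_*\neq0$ almost everywhere, this proves (3).

To prove (1), fix $c_*<c'<c$. Let $\mathcal W$ be the convex set of measurable $\rho\geq0$ with $\int K\rho<\infty$ and $\sum_{p(x)=z}\rho(x)\leq1$. The support function of $\mm(\mathcal W)$ is $I$: over a large compact set, select at each point a sheet on which $Q$ is maximal, provided that maximum is positive. We have $\tau(Q)/c'<I(Q)$ for every $Q\neq0$. This follows from $c'>c_*$ if $\tau(Q)>0$, from (P) if $\tau(Q)=0$, and is trivial otherwise. So $\tau/c'$ is an interior point of $\mm(\mathcal W)$.

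Let $d$ be the degree of the covering, and take $\rho_*\leq1$ from Proposition \ref{duality}. Then $\rho_*/d\in\mathcal W$. For small $t>0$ there is therefore $\rho_1\in\mathcal W$ such that
\[
\rho=t\rho_*/d+(1-t)\rho_1\in\mathcal W\qquad\text{satisfies}\qquad\mm(\rho)=\tau/c' .
\]
This $\rho$ is a weight with $A^2(X,\rho)=V$. If $\tau(Q)>0$, then $\int Q_+\rho\geq\tau(Q)/c'>\tau(Q)/c$. If $\tau(Q)=0$ and $Q\neq0$, then $\int Q_+\rho=\frac12\int|Q|\rho>0$. So \eqref{room2} holds, and case (iii) of Lemma \ref{realize} gives the required domain. When $X=D=\C^n$, case (i) gives one with smooth boundary.
\end{proof}

\begin{remark}\label{algebraic}
Let the $f_j$ be germs of algebraic functions, or meromorphic functions on $\C^n$. Outside a suitable complex hypersurface $Z$, their simultaneous continuations form a finite covering $X\to\C^n\setminus Z$. If a branch of $cK$ is the kernel of a domain $\Omega\subset\C^n$, then the corresponding branches of the $f_j$ are holomorphic on $\Omega$. So $\Omega\setminus Z$ lifts to a univalent domain in $X$ with the same kernel. Theorem \ref{kernels} thus applies to all domains in $\C^n$ for these $K$.
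\end{remark}

\section{Applications, Proof of the corollaries}\label{sec:app}

\begin{proof}[Proof of Corollary \ref{varieties}]
After a unitary change of the homogeneous coordinates $Z_0,\ldots,Z_N$, the germ has the form \eqref{normal} with algebraic $f_j=Z_j/Z_0$. Outside a hypersurface, $X$ coincides with a Zariski open subset of $Y$. By the Riemann extension theorem on normal spaces, $F\mapsto FZ_0$ identifies the functions in (S) with $H^0(\widehat Y,\nu^*\OO(1))$. So (S) is the condition on $h^0$.

Condition (P) clearly implies the condition on traceless forms. Conversely, suppose $Q\neq0$, $Q\geq0$, and $\tau(Q)\leq0$. Then $Q-\tau(Q)K/(N+1)$ is nonzero, nonnegative, and traceless.
\end{proof}

\begin{proof}[Proof of Corollary \ref{sharp}]
Here $V$ consists of the polynomials of degree at most $m$. By the mean value inequality on unit balls, a function as in (S$_2$) is $O((1+|z|)^m)$, so (S$_2$) holds. Condition (P) holds because $\tau(Q)$ is a positive multiple of $\int Q\,(1+|z|^2)^{-m-n-1}$.

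Both $\tau$ and $I$ are invariant under $U(n)$, and $I$ is convex. By averaging, it suffices to minimize over $Q=q(|z|^2)$, where $q(s)=\sum_{k\leq m}q_ks^k$. Since $\tau(|z|^{2k})=\binom{n+k-1}k/\binom mk$, the constant $c_{m,n}=c_*$ is given by
\begin{equation}\label{cmn}
\frac1{c_{m,n}}=\min\left\{\frac{\pi^n}{(n-1)!}\int_0^\infty q_+(s)s^{n-1}\,ds\ :\ \sum_{k=0}^mq_k\frac{\binom{n+k-1}k}{\binom mk}=1\right\}.
\end{equation}
A multiple of $R-s$ with $R$ large shows that the minimum is finite. For a minimizer, $\{q(|z|^2)>0\}$ is bounded. By Theorem \ref{kernels}(3), a domain with $c=c_{m,n}$ would be bounded, which is impossible in finite rank.

For $m=1$, only positive multiples of $R-s$ with $R>n$ contribute. Hence
\[
c_{1,n}=\max_{R>n}\frac{(n+1)!\,(R-n)}{\pi^nR^{n+1}},
\]
and the maximum is attained at $R=n+1$.
\end{proof}

\begin{remark}
Neither condition in Theorem \ref{kernels} can be omitted. The polynomial $1+|z|^4$ satisfies (P), as one sees by averaging over $U(n)$, but $z_1$ violates (S$_2$). The polynomial $1+a|z|^2+|z|^4$ satisfies (S$_2$) for every $a>0$. For it, averaging reduces (P) to $\tau(|z|^2)^2<\tau(1)\tau(|z|^4)$. So it is proportional to the Bergman kernel of a domain exactly when $a^2>2n/(n+1)$.
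\end{remark}

\begin{proof}[Proof of Corollary \ref{projective}]
Choose a nonzero section $s$ of $L\otimes K_Y^{-1}$ and a finite morphism $p:Y\to\PP^n$. Let $D\subset\C^n$ be the complement of the branch locus and of $p(\{s=0\})$, and put $X=p^{-1}(D)$. For an orthonormal basis $s_0,\ldots,s_N$ of $H^0(Y,L)$, define $f_j\in\OO(X)$ by
\[
s_j=f_j\,s\otimes p^*(dz_1\wedge\cdots\wedge dz_n).
\]
If $F$ is as in (S$_2$), then $F\,s\otimes p^*(dz_1\wedge\cdots\wedge dz_n)$ is a section of $L$ that is square integrable on $Y$. It extends holomorphically, so $F\in V$. Condition (P) holds because $\tau$ is integration against a positive density on $X$. Theorem \ref{kernels} gives a univalent domain $\Omega\subset X\subset Y$ with kernel $cK$. Its Bergman map is $[s_0:\cdots:s_N]$, as required.

Let $Y$ be a flag manifold, homogeneous under a compact group, and let $L$ be ample. Then $L$ and $L\otimes K_Y^{-1}$ are very ample. An invariant metric and volume form give an invariant $\omega$, which is the unique invariant K\"ahler form in its class. For $L=K_Y^{-m}$, the same uniqueness gives $\operatorname{Ric}(\omega)=\omega/m$.

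Finally, let $\omega_0$ be the curvature form of a positive line bundle $L$ on an arbitrary $Y$. The hypothesis holds for $L^m$ when $m$ is large. Let $\omega_m$ be the Fubini-Study metric obtained from the induced metric on $L^m$ and the volume form $\omega_0^n$. Tian's theorem \cite{T} states that $\omega_m/m\to\omega_0$ in $C^2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{pinching}]
If $h<0$, write $h=-2/(n+1+\alpha)$ with $\alpha\geq0$, and take $\rho=(1-|z|^2)^\alpha$ on the unit ball. If $h=0$, take $\rho=e^{-|z|^2}$ on $\C^n$. The weighted kernels are multiples of $(1-|z|^2)^{-n-1-\alpha}$ and $e^{|z|^2}$, and their metrics have constant holomorphic sectional curvature $h$.

Theorem \ref{weights} gives a domain whose Bergman space is the same space of functions, with squared norms changed by factors in $[1-\delta,1+\delta]$. This space contains all polynomials, so it separates points and tangent directions. Bergman's classical formula, valid for any such Hilbert space of holomorphic functions, gives the holomorphic sectional curvature at $x$ in the direction $v$ as $2-J_1^2/(J_0J_2)$. Here $J_k$ is the least squared norm of a function $F$ that vanishes to order at least $k$ at $x$ and has $\partial_v^kF(x)=1$. Each $J_k$ changes by a factor in $[1-\delta,1+\delta]$. So the curvature tends to $h$, uniformly in $x$ and $v$, as $\delta\to0$.
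\end{proof}

\begin{thebibliography}{99}

\bibitem{BGNX} S.~Bhat, S.~Ganguly, A.~K.~Nandi, and M.~Xiao, \emph{Abundance of Bergman metrics with constant positive holomorphic sectional curvature}, arXiv:2605.17105.

\bibitem{FZ} J.~E.~Forn\ae ss and W.~R.~Zame, \emph{Riemann domains and envelopes of holomorphy}, Duke Math. J. \textbf{50} (1983), 273--283.

\bibitem{HK} C.~Hayashida and J.~Kamimoto, \emph{Unbounded Reinhardt domains with finite-dimensional Bergman spaces in $\C^n$}, J. Geom. Anal. \textbf{36} (2026), Paper No.~53.

\bibitem{HMZ} G.~Heier, R.~Mudaliar, and H.~Zuo, \emph{Biholomorphic rigidity and symmetry breaking for domains with Bergman metric of constant positive holomorphic sectional curvature}, arXiv:2610.13831.

\bibitem{HL} X.~Huang and S.-Y.~Li, with an appendix by J.~N.~Treuer, \emph{Bergman metrics with constant holomorphic sectional curvatures}, J. Reine Angew. Math. \textbf{822} (2025), 203--220.

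\bibitem{HL2} X.~Huang and S.-Y.~Li, \emph{On point separation of Bergman space on Stein manifolds with constant holomorphic sectional curvature}, arXiv:2602.06813.

\bibitem{KN} M.~G.~Krein and A.~A.~Nudel'man, \emph{The Markov moment problem and extremal problems}, Transl. Math. Monogr. \textbf{50}, Amer. Math. Soc., 1977.

\bibitem{T} G.~Tian, \emph{On a set of polarized K\"ahler metrics on algebraic manifolds}, J. Differential Geom. \textbf{32} (1990), 99--130.

\bibitem{W} J.~Wiegerinck, \emph{Domains with finite dimensional Bergman space}, Math. Z. \textbf{187} (1984), 559--562.

\bibitem{Y} Y.~Yuan, \emph{Pseudoconvex domains in complex Euclidean space with finite-dimensional Bergman spaces}, arXiv:2610.21749.

\end{thebibliography}
\end{document}
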